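\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bC}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\moy}[1]{\langle #1\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{subsection}

\title{$\mathfrak{gl}_N$-web algebras, integral cellular bases and torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
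We construct an explicit graded cellular basis, indexed by pairs of flows, for the $\mathfrak{gl}_N$-web algebra of any finite set of webs with a common boundary. The basis is integral and equivariant, and the construction covers the $\mathfrak{sl}_3$-web algebra $K_S$.

We then show that, for every $N\geq 3$ and every boundary, all primes up to an exponential bound affect the decomposition numbers. For $K_S$ this holds for every prime $p\leq 2^{n/120}$, where $n$ is the length of $S$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Brundan and Stroppel~\cite{BS} equipped Khovanov's \textit{arc algebras}~\cite{Kh02} with a diagrammatic graded cellular basis and showed that their decomposition numbers are the same over every field. Replacing arcs by Kuperberg's non-elliptic webs~\cite{Kup} and surfaces by Khovanov's foams~\cite{Kh04} leads to the \textit{$\mathfrak{sl}_3$-web algebras} $K_S$ of Mackaay, Pan and Tubbenhauer~\cite{MPT} and Robert~\cite{Rob13}. Mackaay~\cite{Mac} defined analogues for all $N$.

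Tubbenhauer~\cite{Tub14} found an explicit graded cellular basis of $K_S$ over $\bC$ by transporting the Hu--Mathas basis~\cite{HM} through skew Howe duality, and predicted versions for all $N$ and over $\bZ$. He later treated $\mathfrak{gl}_N$ over $\bC$, for webs written as strings of ladder operators~\cite{Tub20}, again leaving the integral case as an expectation. For cyclotomic KLR algebras, integral and deformed cellular bases are due to Li~\cite{Li}, Hu and Mathas~\cite{HM2}, and Evseev and Mathas~\cite{EM}.

We ask how much of the Brundan--Stroppel picture survives for $N>2$. The cellular basis survives in full generality.

\begin{thmA}
Let $N\geq2$ and let $\U$ be any finite set of $\mathfrak{gl}_N$-webs with a common boundary. The equivariant web algebra $A_{\U}$ over $\bZ[x_1,\dots,x_N]$ has a graded cellular basis consisting of explicit foams $C^J_{f,g}$, where $f$ and $g$ are flows on webs in $\U$ with the same boundary state $J$. The same holds for the equivariant version of $K_S$. In particular, $K_S$ has an explicit graded cellular basis over $\bZ$ and over every field.
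\end{thmA}

One would next hope that the decomposition numbers are independent of the characteristic, at least outside a few small primes. This is false for every $N\geq3$ and every sufficiently long boundary. Call a boundary point \textit{essential} if its label is less than $N$, and put $c_N=10N(N-1)^2(N-2)$.

\begin{thmB}
Let $N\geq3$, let $S$ be any boundary with $n_0$ essential points, and let $p\leq 2^{n_0/c_N}$ be any prime. There are webs $u,v$ with boundary $S$ such that the following hold at $x_1=\dots=x_N=0$ for every $\U$ containing them.
\begin{itemize}
\item[(a)] The Gram matrix of a cell module of $A_{\U}$ has the $1\times1$ diagonal block $(\pm p)$.
\item[(b)] Over a field, the projective module of $v$ is a summand of that of $u$ if and only if the characteristic is not $p$.
\item[(c)] The decomposition matrices of $A_{\U}$ in characteristics $p$ and $0$ differ.
\end{itemize}
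For $K_S$, with $S$ any admissible sign string of length $n$, this holds for all primes $p\leq2^{n/120}$, with $u$ and $v$ non-elliptic.
\end{thmB}

The model for Theorem B is Williamson's torsion explosion~\cite{Wil}, which produces some exponentially large torsion primes for Schubert varieties in type $A$; see also~\cite{BT}. Here $N$ is fixed, the boundary is arbitrary and every prime in the range occurs. In characteristic zero, Goertzen, Lacabanne, Tubbenhauer and Vaz~\cite{GLTV} recently used $\mathfrak{sl}_3$-webs to find exponentially large $\mu$-coefficients.

Our proof of Theorem A uses neither skew Howe duality nor the cellularity of another algebra. A flow is an $N$-tuple of \textit{height functions} on the faces of a web, and we build foams by raising these functions one face at a time. The lattice structure of height functions is classical~\cite{Pr}. Our reference webs and their dots are modeled on the initial tableaux of~\cite{HM,Tub14}. As in~\cite{HM2,EM}, we prove triangularity in a semisimple deformation. For foams this deformation is provided by~\cite{MV,RoW} and by the Robert--Wagner evaluation~\cite{RW}.

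The webs in Theorem B generalize the example of Khovanov and Kuperberg~\cite{KK}, in which a factor $2$ is known to appear, cf.~\cite{FKK}. The foams between them are instances of Robert's red graph foams~\cite{Rob15}, and the idea of evaluating their composites by counting orientations is his. We add a family realizing every integer in logarithmic size, a proof that the relevant morphism space has rank one, and a way to pass to an arbitrary boundary.

The plan of the paper is the following.
\begin{enumerate}
\item Section~\ref{sec-basic} lists the facts about webs and foams that we quote.
\item Sections~\ref{sec-height} and~\ref{sec-collar} describe flows by height functions and attach a reference web to each boundary state.
\item Sections~\ref{sec-graphs} and~\ref{sec-boundary} construct the webs of Theorem B.
\item Sections~\ref{sec-growth} and~\ref{sec-basis} give a basis of the state space of every closed web.
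\item Sections~\ref{sec-cell} and~\ref{sec-torsion} prove Theorems A and B.
\end{enumerate}

\section{Basic notions}\label{sec-basic}

\subsection{Webs and flows}
A \textit{web} is an oriented trivalent plane graph, possibly with circles, whose edges have labels in $\{0,\dots,N\}$ such that the incoming and outgoing labels at each vertex have the same sum. Edges labeled $0$ may be erased.

A \textit{boundary} is a sequence $S=(s_1,\dots,s_n)$ of integers with $n\geq2$, $1\leq|s_t|\leq N$ and sum zero. A web with boundary $S$ lies below a horizontal \textit{cut-line} and meets it in $n$ points. The $t$-th leg has label $|s_t|$ and points upwards if and only if $s_t>0$. Put
\[
\kappa(S)=\tfrac12\sum_t|s_t|(N-|s_t|).
\]
We write $v^*$ for the mirror image of $v$ with reversed orientations, and $v^*u$ for the closed web with halves $u$ and $v^*$. To \textit{zip} two adjacent parallel edges is to merge them and split them again.

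A \textit{flow} assigns to each edge labeled $a$ an $a$-element set of \textit{colors} from $\{1,\dots,N\}$, so that at each vertex the set on the thick edge is the disjoint union of the other two. The \textit{MOY polynomial} $\moy\Gamma\in\bN[q,q^{-1}]$ of a closed web is a weighted count of its flows. It is symmetric under $q\mapsto q^{-1}$ and invariant under isotopy on the sphere. Its \textit{degree} is its highest exponent. We use the following relations~\cite{MOY,CKM}.
\begin{itemize}
\item[(W1)] A circle labeled $a$ gives the factor $\qb Na$.
\item[(W2)] A digon with sides $a,b$ in an edge labeled $a+b$ gives $\qb{a+b}a$. A digon with sides $a+b,b$ in an edge labeled $a$ gives $\qb{N-a}b$.
\item[(W3)] Let a circle labeled $j$ lie between two antiparallel $1$-labeled strands and be zipped to both. This equals $\qb{N-2}j$ times the two strands alone, plus $\qb{N-2}{j-1}$ times the two strands reconnected by a saddle.
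\end{itemize}

\subsection{Foams}
Let $R=\bZ[x_1,\dots,x_N]$ with $\deg x_i=2$, and let $R'$ be obtained by inverting all $x_i-x_j$. For an $R$-module $M$ put $M'=M\otimes_RR'$.

We use the foams of~\cite{RW}, with scalars extended to $R$. A facet labeled $a$ may be decorated by a symmetric polynomial in $a$ variables. For $a=1$ the variable is a \textit{dot} $X$. A \textit{coloring} of a foam $U$ is defined like a flow on a web, and the facets containing exactly one of two colors $i,j$ form a surface $U_{ij}$.

The \textit{state space} $\F(\Gamma)$ is spanned by the foams $\emptyset\to\Gamma$. Two such foams are paired by gluing one to the mirror image of the other and evaluating, and one divides by the kernel of this pairing. We need the following results of~\cite{RW}.
\begin{itemize}
\item[(F1)] $\F(\Gamma)$ is free of graded rank $\moy\Gamma$. The degree of a foam $U\colon\emptyset\to\Gamma$ is the degree of its decorations minus $\sum_{i<j}\chi(U_{ij})$, for any coloring.
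\item[(F2)] The evaluation of a closed foam is a sum over its colorings. Each summand is a unit of $R'$, independent of the decorations, times the product of the decorations evaluated at the $x_i$ given by the colors of their facets.
\item[(F3)] Zipping two $1$-labeled sheets and unzipping them again is multiplication by $\pm(X_1-X_2)$, where $X_1,X_2$ are dots on the two sheets. At $x=0$, a $1$-labeled sphere with $j$ dots evaluates to $\pm1$ if $j=N-1$, and to $0$ otherwise.
\end{itemize}

For a set $I$ of $a$ colors, the decoration
\[
\prod_{j\notin I}\Big(\prod_{k=1}^a(X_k-x_j)\Big/\prod_{i\in I}(x_i-x_j)\Big)
\]
is $1$ at $I$ and $0$ at all other $a$-element sets. For a flow $c$, let $e_c$ be the identity foam with these decorations. By (F2), the $e_c$ are self-adjoint orthogonal idempotents on $\F(\Gamma)'$ with sum $1$. Moreover, $e_cU=0$ unless $c$ extends to a coloring of $U$ on which no decoration vanishes. We call such a coloring \textit{surviving}.

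\subsection{The web algebras}
Foams from $v$ to $u$ form the module $\Hom(v,u)=\F(v^*u)\{\kappa(S)\}$, with composition given by stacking, see~\cite{MPT,ETW}. Composing on the left acts on the half $u$, and composing on the right acts on the half $v^*$. Turning foams upside down is an anti-involution ${}^*$. On $\F(v^*u)$ it is induced by the reflection in the cut-line.

\begin{defn}(\textbf{Web algebra}) For a finite set $\U$ of webs with boundary $S$, let
\[
A_{\U}=\bigoplus_{u,v\in\U}\Hom(v,u).
\]
\end{defn}

\begin{rem}\label{rem-sl3}
The algebra $K_S$ is defined in the same way from the set $B_S$ of non-elliptic $\mathfrak{sl}_3$-webs and Khovanov's foams, whose equivariant version is due to Mackaay and Vaz~\cite{MV}. Our arguments apply to it for the following reasons.

Number the faces of an $\mathfrak{sl}_3$-web by $0,1,2$, starting with $0$ outside, so that crossing an edge from its left to its right adds $1$ modulo $3$. Reverse the edges at which the number changes by $-2$ and label them $2$. This lifts $B_S$ to $\mathfrak{gl}_3$-webs with a common boundary, all of whose points are essential. Conversely, a $\mathfrak{gl}_3$-web or foam becomes an $\mathfrak{sl}_3$-web or foam when we erase everything labeled $0$ or $3$ and reverse everything labeled $2$. If a pair of colors is replaced by the third color, then colorings and the surfaces $U_{ij}$ are unchanged.

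In this theory (F1) and (F3) are in~\cite{Kh04,MV}; for the degree, note that $\sum\chi(U_{ij})=2\chi(U)-\chi(\partial U)$. For (F2), put a color idempotent on each facet and cut necks until only spheres and theta foams remain. Each cut and each sphere contributes a unit of $R'$. A theta foam contributes a unit if its three colors differ, and zero otherwise.
\end{rem}

\begin{defn}(\textbf{Graham--Lehrer~\cite{GL}, Hu--Mathas~\cite{HM}}) A \textit{graded cellular basis} of a graded algebra with an anti-involution ${}^*$ is a basis $\{C^J_{f,g}\}$, where $J$ runs through a finite poset and $f,g$ through a finite graded set $\mathcal T(J)$, such that $C^J_{f,g}$ has degree $\deg f+\deg g$, $(C^J_{f,g})^*=C^J_{g,f}$, and for every element $a$
\begin{equation}\label{eq-cell}
aC^J_{f,g}\equiv\sum_{f'\in\mathcal T(J)}\lambda_a(f',f)\,C^J_{f',g}
\end{equation}
modulo basis elements with larger $J$. The scalars must not depend on $g$.
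\end{defn}

The \textit{cell module} $\Delta_J$ has basis $\mathcal T(J)$. Its Gram matrix is defined by $C^J_{h,f}C^J_{g,h}\equiv\moy{f,g}C^J_{h,h}$. Over a field, the non-zero quotients $D_J$ of the $\Delta_J$ by the radicals of these forms are the simple modules, and the decomposition matrix $([\Delta_J:D_{J'}])$ is unitriangular~\cite{GL}.

\section{The uncategorified picture}

\subsection{Flows and height functions}\label{sec-height}
Write $e^+$ and $e^-$ for the faces to the right and to the left of an oriented edge $e$.

\begin{defn}(\textbf{Tracks}) A \textit{track} is an oriented trivalent plane graph $G$, closed or ending on the cut-line, which admits a real function $P$ on its faces with $P(e^+)>P(e^-)$ for all edges $e$.

A \textit{height function} is an integer function $H$ on the faces which vanishes on the unbounded face and whose \textit{jumps} $H(e^+)-H(e^-)$ lie in $\{0,\dots,N\}$. It is \textit{elementary} if all jumps are $0$ or $1$.
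\end{defn}

Taking jumps as labels identifies height functions with webs drawn on $G$. A web with positive labels is itself a track, with $P=H$. A flow on the web $H$ is the same as a tuple $c=(c_1,\dots,c_N)$ of elementary height functions with sum $H$, where color $i$ occupies the edges at which $c_i$ jumps.

No face of a track is adjacent to itself, so any union of closed faces is a surface. Let $\gamma$ be a difference of two elementary height functions on a closed track. Writing $\{\gamma\geq d\}$ for the union of the closed faces on which $\gamma\geq d$, put
\[
\rho(\gamma)=\sum_{d\geq1}\big(\chi\{\gamma\geq d\}-\chi\{\gamma\leq-d\}\big).
\]
This is the number of clockwise minus the number of counterclockwise level curves of $\gamma$. Robert's state sum~\cite{RobMOY} reads
\begin{equation}\label{eq-sum}
\moy\Gamma=\sum_cq^{\deg c},\qquad\deg c=\sum_{i<j}\rho(c_i-c_j).
\end{equation}

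\begin{lem}\label{lem-height}
Let $G$ be a track, and order height functions pointwise.
\begin{itemize}
\item[(a)] There is a least elementary height function $\mu$.
\item[(b)] If $h\leq h'$ are elementary, then one can pass from $h$ to $h'$ through elementary height functions, raising one face by $1$ at a time.
\item[(c)] If $G$ is closed, $h$ is elementary and $d\geq1$, then every component of $\{h-\mu\geq d\}$ is a disc.
\end{itemize}
\end{lem}
\begin{proof}
(a): The elementary height functions form a finite non-empty set closed under pointwise minimum.

(b): Among the faces with $h<h'$ consider those with $h$ minimal, and among these choose $\varphi$ with $P$ maximal. Raising $\varphi$ can fail only at an edge $e$ with $\varphi=e^+$ and jump $1$, or with $\varphi=e^-$ and jump $0$. Since $h'$ is elementary, the other face of $e$ then also satisfies $h<h'$. It has smaller $h$ in the first case, and the same $h$ but larger $P$ in the second. Both contradict the choice of $\varphi$.

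(c): Otherwise the complement of $\{h-\mu\geq d\}$ has a bounded component $B$. On entering $B$, the function $h-\mu$ drops by exactly $1$. Hence $\mu-1_B$ has the jumps of $h$ along $\partial B$ and the jumps of $\mu$ elsewhere. So it is elementary, contradicting (a).
\end{proof}

\subsection{States and reference webs}\label{sec-collar}
Fix $S$ and number the intervals of the cut-line $0,\dots,n$. An elementary height function restricts to a \textit{path}, that is, a function $a$ with $a(0)=a(n)=0$ and $a(t)-a(t-1)\in\{0,\mathrm{sgn}\,s_t\}$.

Call a step \textit{low} if it takes the smaller of its two permitted values, and \textit{high} otherwise. Each path has exactly $\ell$ low steps, where $\ell$ is the number of positive $s_t$. Let $a_0$ be the path whose first $\ell$ steps are low. Raising one value of a path exchanges a low step with a following high step. This gives three facts.
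\begin{itemize}
\item[(P1)] For every path $a$, the function $a-a_0$ weakly increases on $[0,\ell]$ and weakly decreases on $[\ell,n]$. In particular, $a\geq a_0$.
\item[(P2)] Raising $a_0$ by $1$ at a single place $t$ gives a path only for $t=\ell$.
\item[(P3)] Every path is reached from $a_0$ by at most $n^2$ single raisings.
\end{itemize}

\begin{defn}(\textbf{States}) The \textit{state} of a flow is the tuple $J=(J_1,\dots,J_N)$ of its paths. We write $J\unlhd J'$ if $J_1+\dots+J_k\leq J'_1+\dots+J'_k$ pointwise for all $k$. Let $\mathcal T(J)$ be the set of flows with state $J$ on webs in $\U$.
\end{defn}

The flows on $v^*u$ are the pairs $(f,g)$ of flows on $u$ and $v$ with the same state. Put $\deg f=\frac12(\kappa(S)+\deg(f,f))$. This is an integer: the level curves of all the $f_i-f_j$ contain $\kappa(S)$ arcs in total, and doubling turns each arc into one circle and each circle into two. Cutting level sets along the cut-line and using the additivity of $\chi$ gives
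\begin{equation}\label{eq-add}
\kappa(S)+\deg(f,g)=\deg f+\deg g.
\end{equation}

\begin{defn}(\textbf{A common track}) Superimpose in general position the webs of $\U$ and a system of disjoint $1$-labeled arcs with path $a_0$. Replace each crossing by a merge followed by a split, and join the parallel legs at each boundary point into one leg.

Prolong the $n$ legs upwards through a \textit{collar} made of $N$ \textit{zones}, numbered from bottom to top. The strip between legs $t$ and $t+1$ is \textit{column} $t$. In each zone draw, at increasing heights, left-pointing rungs across columns $1,\dots,n-1$, repeating this sequence $n^2$ times. Call the result $G$.
\end{defn}

Each superimposed web is given by a height function on $G$ which is constant along columns. The sum of these functions has positive jumps except at the rungs, and a small perturbation makes those positive as well. Hence $G$ and its double $G^*G$ are tracks.

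Every height function weakly increases up each column. By (P1) and the extra arcs, $\mu$ equals $a_0(t)$ throughout column $t$. The least elementary height function on $G^*G$ is the double of $\mu$, and we denote it by $\mu$ too.

\begin{defn}(\textbf{Reference web}) For a state $J$, use (P3) to choose elementary height functions $\beta_1,\dots,\beta_N$ on $G$ such that $\beta_i=\mu$ below zone $i$, and $\beta_i=J_i(t)$ in column $t$ above zone $i$. The \textit{reference web} $w_J$ has height function $\sum\beta_i$. It carries the flow $\beta=(\beta_1,\dots,\beta_N)$.
\end{defn}

Every $f\in\mathcal T(J)$ satisfies $f_i\geq\beta_i$, because $f_i=J_i(t)$ throughout column $t$ and $f_i\geq\mu$ everywhere.

\subsection{Webs from bipartite graphs}\label{sec-graphs}
In this section and the next, $N\geq3$.

\begin{defn}(\textbf{Web of a graph}) Let $T$ be a bipartite plane graph with $V$ vertices and $E$ edges. Draw a small $1$-labeled circle around each vertex, clockwise for one class of vertices and counterclockwise for the other. Zipping the circles along all edges of $T$ gives a closed web $\Gamma(T)$. Put $\vartheta(T)=(N-1)V-E$.
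\end{defn}

Recall that $T$ is \textit{outerplane} if all its vertices lie on the unbounded face.

\begin{lem}\label{lem-outer}
If $T$ is simple, bipartite and outerplane, then $\moy{\Gamma(T)}$ has degree $\vartheta(T)$. If $T$ has no $4$-cycle, then $\moy{\Gamma(T)}$ is monic.
\end{lem}
\begin{proof}
We use induction on $V$. A non-empty simple outerplane graph has a vertex $y$ of valency at most $2$. If the valency is $0$ or $1$, then $\moy{\Gamma(T)}$ is $[N]$ or $[N-1]$ times $\moy{\Gamma(T-y)}$, and both claims follow. If it is $2$, then (W3) gives
\[
\moy{\Gamma(T)}=[N-2]\moy{\Gamma(T-y)}+\moy{\Gamma(T/y)},
\]
where $T/y$ is obtained by contracting both edges at $y$. The first summand has degree $\vartheta(T)$, and it is monic if $T$ has no $4$-cycle.

Let $j$ be the number of further common neighbors of the two neighbors of $y$. As $T$ is outerplane, $j\leq1$. If $j=1$, then the corresponding $4$-cycle bounds a face, which becomes a digon in $T/y$. So the second summand is $[2]^j\moy{\Gamma(T')}$, where $T'$ is a simple bipartite outerplane graph with $V-2$ vertices and $E-2-j$ edges. The degree of this summand is $\vartheta(T)-2(N-2)+2j\leq\vartheta(T)$, with strict inequality if $j=0$. All coefficients are non-negative, so nothing cancels.
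\end{proof}

An orientation of a graph is \textit{good} if each leaf has in-degree $0$ and every other vertex has in-degree $N-1$.

\begin{lem}\label{lem-count}
Let $m\geq2$ and $s=\lfloor\log_2m\rfloor$. There is a connected simple bipartite outerplane graph $T_m$ without $4$-cycles which has exactly $m$ good orientations. Its leaves all lie in one class, their number $r$ satisfies $N-1\leq r\leq10(N-1)(N-2)s$, and all other vertices have valency at least $3$.
\end{lem}
\begin{proof}
Let $1,b_1,\dots,b_s$ be the binary digits of $m$, and put $L=10s-1$. The \textit{core} is the path with vertices $0,\dots,L$, together with the chords
\[
\{10j-10,\,10j-5\}\ \text{ for }1\leq j\leq s,\qquad\{0,\,10j-1\}\ \text{ whenever }b_j=1.
\]
The chords do not cross and join vertices of opposite parity. So the core is bipartite and outerplane. Its bounded faces have length at least $6$, and hence it has no $4$-cycle.

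Let $\nu_i$ count the increasing edge paths from $0$ to $i$. Then $\nu_{10j-1}=2\nu_{10j-10}+b_j$, and $\nu_{10j}=\nu_{10j-1}$ for $j<s$. Thus $\nu_L=m$.

Orient the core increasingly and let $\delta_i$ be the in-degree of $i$, increased by $1$ for $i=0$ and decreased by $1$ for $i=L$. Reversing a set of edges produces the in-degrees $\delta_i$ exactly when this set is a unit flow from $0$ to $L$. There are no directed cycles, so such a set is a single increasing path. Hence exactly $m$ orientations of the core have in-degrees $\delta_i$.

Since $\delta_i\leq2$, we can attach $N-1-\delta_i$ pendant vertices to each $i$ in the unbounded face. The core has at least $10s$ edges, so this adds at most $10(N-2)s$ vertices. To each pendant vertex at an odd $i$, attach $N-1$ leaves. Call the result $T_m$. In a good orientation all new edges must point towards the core, so there are $m$ good orientations. The remaining claims are immediate from the construction.
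\end{proof}

Draw $T_m$ with its leaves on the cut-line and everything else below it. Then $\Gamma(T_m)=v_m^*u_m$, where $v_m$ consists of $r$ unnested arcs. The boundary is $(1,-1)^r$ or $(-1,1)^r$, according to which class of circles we orient clockwise, and we allow both choices.

Call a pair $(u,v)$ of webs with boundary $S$ \textit{tight} if $\moy{v^*u}$ and $\moy{v^*v}$ are monic of degree $\kappa(S)$. The existence of a good orientation gives $E=(N-1)(V-r)$, so $\vartheta(T_m)=(N-1)r$. By Lemma~\ref{lem-outer}, the pair $(u_m,v_m)$ is tight.

\begin{ex}
Let $N=3$ and let $T$ be a hexagon with one leaf at each vertex. It has two good orientations. Cutting the leaves gives the web with twelve boundary points from~\cite{KK}. Here $\moy{\Gamma(T)}=[2]^6[3]([2]^4+2[2]^2)$, which is monic of degree $12$.
\end{ex}

\subsection{Changing the boundary}\label{sec-boundary}

\begin{lem}\label{lem-local}
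Zipping two $1$-labeled edges of a closed web raises the degree of its MOY polynomial by at most $1$. A saddle on two $1$-labeled edges raises it by at most $N-1$.
\end{lem}
\begin{proof}
The rest of the web lies in a two-dimensional space of intertwiners. This space is spanned by the identity and the zipped web in the first case, and by the two matchings in the second. The two coefficients $P_1,P_2$ lie in $\bN[q,q^{-1}]$. Indeed, each spanning web has a boundary coloring that the other does not admit, so up to a power of $q$ each coefficient is the state sum with a fixed boundary coloring.

A zip changes $P_1[N]^2+P_2[N][N-1]$ into $P_1[N][N-1]+P_2[2][N][N-1]$. A saddle changes $P_1[N]^2+P_2[N]$ into $P_1[N]+P_2[N]^2$. The bounds follow.
\end{proof}

Write $Wu$ for the result of gluing a fixed piece of web $W$ to the outside of $u$.

\begin{prop}\label{prop-tight}
Let $m\geq2$ and let $S$ have at least $c_N\lfloor\log_2m\rfloor$ essential points. For one of the two choices of $(u_m,v_m)$ there is a $W$ such that $(Wu_m,Wv_m)$ is tight and has boundary $S$. For $N=3$ the underlying $\mathfrak{sl}_3$-webs are non-elliptic.
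\end{prop}
\begin{proof}
We describe three operations that preserve tightness, and then combine them.

\textbf{Step 1: congruent boundaries.} Suppose that two boundaries have the same sequence of essential entries modulo $N$. Connect corresponding essential points by strands. Where the entries differ, insert a vertex with an $N$-labeled third leg. These legs and the inessential points have balanced orientations, so they can be joined by disjoint $N$-labeled arcs. Where such an arc crosses an edge labeled $a$, replace the crossing by two vertices joined by an edge labeled $N-a$.

Gluing on this piece changes the height function of $v^*u$, up to isotopy, by $N\psi$ for some integer function $\psi$. The map $c_i\mapsto c_i+\psi$ is a bijection on flows which preserves all $c_i-c_j$. By~\eqref{eq-sum}, the MOY polynomial is unchanged. So is $\kappa$.

\textbf{Step 2: the boundaries $(k,-k)^r$ and $(-k,k)^r$.} The case $k=1$ is done, and $k=N-1$ follows from Step 1. Let $2\leq k\leq N-2$. There are $r$ gaps between cyclically consecutive leaves of $T_m$. In each gap add an arc labeled $k-1$ and merge its ends with the two adjacent legs; the last arc runs around the whole web. Each gap raises $\kappa$ by $(k-1)(N-k-1)$.

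On the sphere, the new closed web is $\Gamma(T_m)$ with a $(k-1)$-labeled circle zipped into each gap. Expand all of these by (W3). The term without saddles is $\qb{N-2}{k-1}^r\moy{\Gamma(T_m)}$, which is monic of the required degree. We claim that all other terms have smaller degree.

Each saddle replaces a factor $\qb{N-2}{k-1}$ by $\qb{N-2}{k-2}$, which changes the degree by $2k-1-N$. A set of $i<r$ saddles identifies the leaves in $r-i$ groups. Unzipping all but one edge in each group leaves the web of $T_m$ with $i$ leaves removed. By Lemmas~\ref{lem-outer} and~\ref{lem-local}, the web with the $i$ saddles therefore has degree at most $\vartheta(T_m)-i(N-2)+i$. Altogether the term loses at least $2i(N-1-k)\geq2i$ in degree.

For $i=r$, the first $r-1$ saddles lose at least $2(r-1)$. By Lemma~\ref{lem-local}, the last one gains at most $(2k-1-N)+(N-1)=2(k-1)$. Since $r>k$, this proves the claim. The same estimates apply to $v_m^*v_m$, where each of the first $r-1$ saddles removes a circle.

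\textbf{Step 3: adding boundary points.} Add an arc labeled $a$, either at two adjacent new points or around the whole web. Alternatively, split a leg in two by a trivalent vertex. The closed webs acquire a circle or a digon, so their MOY polynomials are multiplied by $\qb Na$, $\qb{a+b}a$ or $\qb{N-a}b$. These are monic of degrees $a(N-a)$, $ab$ and $b(N-a-b)$, which in each case is the increase of $\kappa$.

\textbf{Step 4: conclusion.} Describe a boundary by its sequence of partial sums. By Step 1 we may reduce those of $S$ to $\{0,\dots,N-1\}$ and delete consecutive repetitions. One step remains for each essential point, so there are at least $N(N-1)r$ steps. Some unordered pair $\{y,z\}$ accounts for at least $2r$ of them. After naming $y,z$ suitably, the sequence contains a subsequence $y,z,y,\dots,z,y$ with $2r$ steps.

Step 2 with $k=|z-y|$, followed by an outer arc if $y\neq0$, gives a tight pair for the partial sums $0,y,z,\dots,z,y,0$. Now insert the missing partial sums one at a time. Each insertion is an operation from Step 3.

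Finally, let $N=3$. The internal faces of $u_m$ come from the vertices of $T_m$ of valency at least $3$ and from the bounded faces of $T_m$. All of them have at least six sides. Step 1 does not alter the underlying $\mathfrak{sl}_3$-web, the case $2\leq k\leq N-2$ does not occur, and Step 3 creates no internal face. So both webs are non-elliptic.
\end{proof}

\section{The categorified picture}

\subsection{Growing foams by face moves}\label{sec-growth}

\begin{defn}(\textbf{Face move}) Let $H$ and $H+1_\varphi$ be height functions on a track $G$, where $\varphi$ is an internal face. The \textit{face move} at $\varphi$ is the foam
\[
(G\times[0,1])\cup(\overline\varphi\times\{\tfrac12\}).
\]
Its vertical facets are labeled by the jumps of $H$ below height $\frac12$ and by those of $H+1_\varphi$ above it. Its horizontal facet is labeled $1$.
\end{defn}

The facets are cooriented towards increasing values of the height function. The edges of $\varphi$ become seams, and its vertices become singular vertices. A coloring of a composite of face moves amounts to an initial flow and one color for each move. The move raises the height function of its color, and all $N$ functions have to remain elementary.

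\begin{lem}\label{lem-euler}
If a face move $U$ of color $i$ changes $\gamma=c_i-c_j$ into $\gamma'=\gamma+1_\varphi$, then $\chi(U_{ij})=\rho(\gamma')-\rho(\gamma)$.
\end{lem}
\begin{proof}
On the neighbors of $\varphi$, the function $\gamma$ takes only the values $\gamma(\varphi)$ and $\gamma(\varphi)+1$. Let $\partial_0$ and $\partial_1$ be the corresponding closed parts of $\partial\varphi$. They consist of circles and of equally many arcs, so $\chi(\partial_0)=\chi(\partial_1)$.

The surface $U_{ij}$ retracts onto the union of $\overline\varphi$ and the level curves of $\gamma$, and these meet in $\partial_1$. Hence $\chi(U_{ij})=\chi(\overline\varphi)-\chi(\partial_1)$. If $\gamma(\varphi)\geq0$, then one set $\{\gamma\geq d\}$ gains $\overline\varphi$, attached along $\partial_1$. If $\gamma(\varphi)<0$, then one set $\{\gamma\leq-d\}$ loses $\overline\varphi$, which was attached along $\partial_0$. In both cases $\rho$ changes by $\chi(U_{ij})$.
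\end{proof}

\begin{defn}\label{defn-growth}(\textbf{Foam of a flow}) Let $c$ be a flow on a closed web $\Gamma$ drawn on a track. The web with height function $N\mu$ is a union of $N$-labeled circles. Create them by disjoint discs. Then perform \textit{stages} $i=1,\dots,N$ in this order.
\begin{itemize}
\item In stage $i$, raise the $i$-th summand from $\mu$ to $c_i$ by face moves, using Lemma~\ref{lem-height}(b). Denote by $(\varphi,d)$ the move which brings its value at $\varphi$ to $\mu(\varphi)+d$.
\item For each $d\geq1$ and each component of $\{c_i-\mu\geq d\}$, choose a face $\varphi$ in that component and \textit{mark} the move $(\varphi,d)$. This means that we decorate its horizontal facet by $\prod_{j>i}(X-x_j)$.
\end{itemize}
We write $b_c\colon\emptyset\to\Gamma$ for any foam obtained in this way. Its \textit{intended} coloring gives all moves of stage $i$ the color $i$.
\end{defn}

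\begin{ex}
A clockwise circle labeled $1$ has $\mu=0$ and one flow for each color $i$. The corresponding foam is a cup decorated by $\prod_{j>i}(X-x_j)$. These foams form the Newton basis of $R[X]/\prod_j(X-x_j)$.
\end{ex}

\subsection{A basis of the state space}\label{sec-basis}
Order flows lexicographically: $c<c'$ if $c_k\leq c'_k$ pointwise for the first $k$ with $c_k\neq c'_k$.

\begin{lem}\label{lem-tri}
The foam $b_c$ has degree $\deg c$. Every surviving coloring of $b_c$ ends in a flow $c'\geq c$, and only the intended coloring ends in $c$.
\end{lem}
\begin{proof}
Take the intended coloring and $i<j$. By Lemma~\ref{lem-euler}, stage $i$ contributes $\rho(c_i-\mu)$ to the Euler characteristic of the surface for $i,j$, and stage $j$ contributes $\rho(c_i-\mu)-\rho(c_i-c_j)$. The other stages contribute nothing. By Lemma~\ref{lem-height}(c), stage $i$ has $\rho(c_i-\mu)$ marks, each with one factor $X-x_j$. So the pair $i,j$ contributes $\rho(c_i-c_j)$ to the degree in (F1), as required.

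Now take a surviving coloring ending in $c'$. We show by induction on $k$ that, if $c'_i=c_i$ for all $i<k$, then all moves of stage $k$ have color $k$. This gives $c'_k\geq c_k$ and proves the lemma.

By induction, each color $i<k$ reaches $c_i=c'_i$ in stage $i$, so it is not used again. Thus stage $k$ uses only colors $j\geq k$, and all of them start this stage at $\mu$.

Consider the two faces of an edge. If an elementary height function is raised starting from $\mu$, then the moves at these two faces alternate, and the jump of $\mu$ determines which face, say $\varphi$, moves first. Call the other face $\varphi'$. The alternation holds for the whole stage, whose moves at these faces are therefore
\[
(\varphi,1),\ (\varphi',1),\ (\varphi,2),\ (\varphi',2),\ \dots
\]
It also holds for the moves of each single color. By induction on $d$, the moves $(\varphi,d)$ and $(\varphi',d)$ have the same color whenever both exist.

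Hence the color of $(\varphi,d)$ is constant on each component of $\{c_k-\mu\geq d\}$. The mark in that component excludes all colors $j>k$, so the color is $k$.
\end{proof}

\begin{thm}\label{thm-basis}
Let $\Gamma$ be a closed web. For any choices in Definition~\ref{defn-growth}, the foams $b_c$ form a homogeneous $R$-basis of $\F(\Gamma)$. Moreover, $e_{c'}b_c=0$ unless $c'\geq c$, and $e_cb_c$ is an $R'$-basis of $e_c\F(\Gamma)'$.
\end{thm}
\begin{proof}
The vanishing follows from Lemma~\ref{lem-tri}. By the same lemma, the pairing of $e_cb_c$ with itself has exactly one non-zero summand in (F2). The marks evaluate to products of differences $x_i-x_j$, so this summand is a unit of $R'$.

The vectors $e_cb_c$ are thus orthogonal and have invertible squares. They span a free direct summand of $\F(\Gamma)'$, which has full rank by (F1). So they form a basis of $\F(\Gamma)'$, and by triangularity so do the $b_c$.

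Express the $b_c$ in a homogeneous $R$-basis of $\F(\Gamma)$. By (F1), \eqref{eq-sum} and Lemma~\ref{lem-tri}, the two families have the same degrees. Hence the determinant has degree zero, so it is an integer. It is also a unit of $R'$, so it is $\pm1$.
\end{proof}

\begin{rem}\label{rem-change}
The Gram determinant of the $b_c$ is also a unit of $R'$, of degree $2\sum_c\deg c=0$, so it is $\pm1$. Therefore base change along any ring homomorphism from $R$ gives the state spaces defined directly over the target ring. Setting $x=0$ gives the ordinary web algebras over $\bZ$.
\end{rem}

\subsection{Cellularity}\label{sec-cell}
We return to the track $G$ of Section~\ref{sec-collar}. Let $\varphi_\ell$ be the face of $G^*G$ containing interval $\ell$ of the cut-line.

\begin{defn}(\textbf{The cellular foams}) Let $J$ be a state.
\begin{itemize}
\item Define $z_J\in\End(w_J)$ as a foam $\emptyset\to w_J^*w_J$. Create the web $N\mu$ by discs which are symmetric under the reflection in the cut-line. In stage $i=1,\dots,N$, raise the $i$-th summand from $\mu$ to the double of $\beta_i$, performing each move simultaneously with its mirror image. A face meeting the cut-line is its own mirror image and is moved only once. Mark exactly the moves at $\varphi_\ell$.
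\item For $f\in\mathcal T(J)$ on $u$, define $\Phi_f\colon w_J\to u$ as follows. In stage $i=1,\dots,N$, raise the $i$-th summand from $\beta_i$ to $f_i$. Mark one move $(\varphi,d)$ in each component of $\{f_i-\mu\geq d\}$ which misses the cut-line.
\end{itemize}
For $f,g\in\mathcal T(J)$ put
\[
C^J_{f,g}=\Phi_f\,z_J\,\Phi_g^*.
\]
\end{defn}

The moves to be marked in $\Phi_f$ exist. Indeed, $f_i-\mu$ is constant along columns, so a component missing the cut-line misses the collar, and $\beta_i=\mu$ on it.

Let $e_J$ be the sum of the $e_c$ over all flows with state $J$. It commutes with all foams, since the state is constant along a colored foam.

\begin{lem}\label{lem-cell}
Let $f,g\in\mathcal T(J)$.
\begin{itemize}
\item[(a)] $C^J_{f,g}$ is a foam of the form $b_{(f,g)}$, and $\Phi_fz_J$ is of the form $b_{(f,\beta)}$.
\item[(b)] $z_J^*=z_J$.
\item[(c)] $e_{J'}z_J=0$ unless $J'\unrhd J$, and $e_Jz_J=e_\beta z_Je_\beta$.
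\end{itemize}
\end{lem}
\begin{proof}
(a): Stage $i$ of $\Phi_f$ moves only faces lying strictly below the top of zone $i$. For $j>i$, stage $j$ of $z_J$ moves only faces lying strictly between the bottom of zone $j$ and its mirror image. These regions are disjoint, so the moves commute by an isotopy. The same holds for $\Phi_g^*$ in the upper half.

We may therefore perform stage $1$ of all three foams, then stage $2$ of all three, and so on. The combined stage $i$ raises $\mu$ to $c_i=(f_i,g_i)$.

It remains to check the marks. By (P1), the set $\{c_i-\mu\geq d\}$ meets the cut-line in a segment containing interval $\ell$, or not at all. In the first case exactly one component meets the cut-line, and it has exactly one mark, namely $(\varphi_\ell,d)$ in $z_J$. Every other component lies in one half and has exactly one mark in $\Phi_f$ or $\Phi_g^*$.

The argument for $(f,\beta)$ is the same. All components of $\{\beta_i-\mu\geq d\}$ meet the cut-line, because $\beta_i-\mu$ is supported in the collar and weakly increases up each column.

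(b): The decorated foam $z_J$ is symmetric under the reflection in the cut-line.

(c): Take a surviving coloring of $z_J$ ending in a flow $c'$ with state $J'$. Consider the first move of a color $j$, and say that it belongs to stage $i$. It raises $\mu$ at a face in the doubled collar. Since $\mu$ is constant along columns and height functions weakly increase towards the cut-line, this face meets the cut-line. By (P2) it is $\varphi_\ell$. So the move is marked, and therefore $j\leq i$.

Thus stages $1,\dots,k$ use only colors $1,\dots,k$. This gives $c'_1+\dots+c'_k\geq\beta_1+\dots+\beta_k$ on both halves, and so $J'\unrhd J$.

Suppose that $J'=J$ and, inductively, that each color $i<k$ is used only in stage $i$. Then all of stage $k$ has color $k$, so this color reaches $\beta_k$. Later moves take place above zone $k$, where $\beta_k$ already equals $J_k(t)$ in column $t$. A later move of color $k$ would force $J'_k(t)>J_k(t)$, by monotonicity along columns. Hence color $k$ is used only in stage $k$. The coloring is therefore the intended one, and $c'=(\beta,\beta)$.
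\end{proof}

\begin{thm}\label{thm-cell}(\textbf{Graded cellular basis}) The foams $C^J_{f,g}$ with $f,g\in\mathcal T(J)$ form a graded cellular basis of $A_{\U}$ over $R$, for the order $\unlhd$ and the anti-involution ${}^*$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem-cell}(a) and Theorem~\ref{thm-basis}, the foams form an $R$-basis. Their degrees are correct by~\eqref{eq-add}, and $(C^J_{f,g})^*=C^J_{g,f}$ by Lemma~\ref{lem-cell}(b). It remains to prove~\eqref{eq-cell}.

We first claim the following: if $y\in A_{\U}'$ is killed by all $e_{J'}$ except possibly those with $J'\rhd J$, then $y$ is a combination of basis elements with states $\rhd J$. Let $J'$ be minimal among the states in the expansion of $y$. By Lemma~\ref{lem-cell}(c), $e_{J'}$ kills the terms with other states. By the triangularity in Theorem~\ref{thm-basis}, the elements $e_{J'}C^{J'}_{f,g}$ are linearly independent. So $e_{J'}y\neq0$ and $J'\rhd J$, which proves the claim.

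Now let $a\in\Hom(u,u')$ and let $f\in\mathcal T(J)$ be a flow on $u$. With $f'$ running over the flows on $u'$ with state $J$, put
\[
M=\bigoplus_{f'}e_{(f',\beta)}\Hom(w_J,u')'.
\]
By Lemma~\ref{lem-cell}(c), $M$ contains $e_Ja\Phi_fz_J$ and all $e_J\Phi_{f'}z_J$. By Lemma~\ref{lem-cell}(a) and Theorem~\ref{thm-basis}, the latter form an $R'$-basis of $M$. Hence
\[
e_Ja\Phi_fz_J=\sum_{f'}\lambda_a(f',f)\,e_J\Phi_{f'}z_J\qquad\text{with }\lambda_a(f',f)\in R'.
\]
These scalars were defined without reference to $g$. Multiplying on the right by $\Phi_g^*$ shows that $e_J$ kills
\[
aC^J_{f,g}-\sum_{f'}\lambda_a(f',f)\,C^J_{f',g}.
\]
By Lemma~\ref{lem-cell}(c), so does every $e_{J'}$ for which $J'\unrhd J$ fails. The claim gives~\eqref{eq-cell} over $R'$. Since $aC^J_{f,g}\in A_{\U}$ and the $C^J_{f,g}$ form an $R$-basis, all coefficients lie in $R$.
\end{proof}

Together with Remarks~\ref{rem-sl3} and~\ref{rem-change}, this proves Theorem A.

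\begin{rem}
Web algebras are already defined over the symmetric polynomials, but Theorem A does not descend to that ring. Over a field $k$, the algebra of a single arc specializes to $k[X]/(Q)$ for an arbitrary monic $Q$ of degree $N$. Cellular algebras are split~\cite{GL}, so this algebra can be cellular only if $Q$ has all its roots in $k$. Thus Theorem A covers every specialization over a field for which all web algebras are cellular.
\end{rem}

\subsection{Torsion}\label{sec-torsion}
Now let $N\geq3$ and work over $\bZ$, with $x=0$.

\begin{lem}\label{lem-m}
There is a foam $a\colon v_m\to u_m$ of degree zero with $a^*a=\pm m\cdot\id$.
\end{lem}
\begin{proof}
The arcs of $v_m$ are the lower halves of the circles around the leaves of $T_m$. Create the other $V-r$ circles by undecorated cups, and then zip along all $E$ edges. This gives a foam $a$ of degree $E-(N-1)(V-r)=0$.

By (F3), $a^*a$ is the identity of $v_m$ together with $V-r$ spheres, decorated by
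\[
\pm\prod_{\{y,z\}}(X_y-X_z).
\]
The product runs over the edges, with $y$ always in the same class. Expanding it amounts to orienting each edge towards the vertex whose variable is chosen. By (F3), a term is non-zero only if each sphere receives $N-1$ dots. This uses all $E$ dots, so the non-zero terms are the good orientations.

The sign of a term depends only on the sum of the in-degrees over one class of vertices. It is therefore the same for all $m$ good orientations.
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Proposition~\ref{prop-tight} with $m=p$, and put $u=Wu_p$ and $v=Wv_p$. By tightness and (F1), the modules $\Hom(v,u)$ and $\End(v)$ vanish in negative degrees and have rank one in degree zero. In particular, $\End^0(v)=\bZ\cdot\id_v$.

Extend the foam of Lemma~\ref{lem-m} by the identity of $W$. We obtain $a\in\Hom^0(v,u)$ with $a^*a=\pm p\cdot\id_v$. If $a$ is $\lambda$ times a generator, then $\lambda^2$ divides $p$. So $a$ generates $\Hom^0(v,u)$, and $a^*$ generates $\Hom^0(u,v)$. Over a field, $\id_v$ thus factors through $u$ if and only if $p\neq0$. This proves (b).

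Exactly one cellular basis element lies in $\End^0(v)$. It is fixed by ${}^*$, so $\id_v=\pm C^J_{h,h}$ for a flow $h$ of degree zero. Likewise $a=\pm C^{J'}_{f,g}$ for some $J',f,g$. The equation $a=a\cdot\id_v$ gives $J'\unrhd J$, and $a^*a=\pm pC^J_{h,h}$ gives $J\unrhd J'$. Hence $J'=J$ and
\[
\pm pC^J_{h,h}=C^J_{g,f}C^J_{f,g}\equiv\moy{f,f}\,C^J_{g,g}.
\]
It follows that $g=h$, $\deg f=0$ and $\moy{f,f}=\pm p$.

Any other flow $f'$ on $u$ with state $J$ has positive degree, because $C^J_{f',h}$ is another basis element of $\Hom(v,u)$. So $\moy{f,f'}=0$ for degree reasons. Flows on different webs are orthogonal as well. This proves (a).

Finally, $\moy{h,h}=\pm1$, so $D_J\neq0$ over every field. By (a), the rank of the Gram matrix, which is $\dim D_J$, is strictly smaller in characteristic $p$ than in characteristic $0$. The dimensions of the cell modules do not depend on the field, and together with the decomposition matrix they determine the dimensions of the simple modules. This proves (c).

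For $K_S$, use Remark~\ref{rem-sl3}, the last statement of Proposition~\ref{prop-tight}, and $c_3=120$.
\end{proof}

\begin{rem}
We have not optimized $c_N$. For blocks coming from tight pairs of basis webs, however, the exponential range is best possible. Since $|B_S|\leq3^n$, there are at most $9^n$ such pairs, and each determines one integer up to sign. So for large $n$ these blocks cannot include all primes up to $10^n$. Larger blocks of the Gram matrices may involve larger primes, and we do not determine the growth of the largest prime that affects the decomposition numbers of $K_S$.
\end{rem}

\end{document}
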